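\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Six colors on every $K_5$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $p$ vertices span at least $q$ colors. Cameron proved that $f(n,5,6)=n^{1/2+o(1)}$ using an explicit coloring, a long list of forbidden configurations, and a computer enumeration. We give a short, self-contained proof that needs no computer. It splits a clique at a single bit and counts separately the colors inside and between the two parts. The resulting bounds are slightly stronger than the original ones.
\end{abstract}

\section{Introduction}

An edge-coloring of the complete graph $K_n$ is a \emph{$(p,q)$-coloring} if every $p$ vertices span at least $q$ colors. We write $f(n,p,q)$ for the least number of colors in such a coloring. All logarithms are to base $2$.

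This function goes back to Erd\H{o}s and Shelah \cite{erdos}. Erd\H{o}s and Gy\'arf\'as \cite{EG} proved a general probabilistic upper bound, which gives $f(n,5,6)=O(n^{3/5})$. Cameron \cite{cameron} found the correct exponent. His theorem states that
\[
\left(\frac56 n-\frac{95}{144}\right)^{1/2}\le f(n,5,6)\le n^{1/2}\,2^{O(\sqrt{\log n}\,\log\log n)}.
\]
His proof of the upper bound excludes 36 colored configurations, in addition to monochromatic odd cycles, and relies on a computer search to show that these suffice. (Our comparisons are with the arXiv version of \cite{cameron}.) Here we give a direct proof of the following statement, which implies both of his bounds.

\begin{theorem}\label{main}
As $n\to\infty$,
\[
\left(\frac56 n\right)^{1/2}\le f(n,5,6)\le n^{1/2}\,2^{O(\sqrt{\log n\,\log\log n})}.
\]
\end{theorem}

As in \cite{cameron}, the lower bound is obtained by applying a result of Erd\H{o}s and Gy\'arf\'as inside a monochromatic neighborhood. We include their argument.

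\begin{lemma}[\cite{EG}]\label{fourfive}
If $m\ge4$, then $f(m,4,5)\ge\frac56(m-1)$.
\end{lemma}

\begin{proof}
In a $(4,5)$-coloring of $K_m$, any four vertices contain at most one pair of equally colored edges. So each nontrivial component of a color class is a single edge or a two-edge path. Suppose there are $g$ single edges and $h$ paths in all. The edge joining the ends of such a path is a single-edge component, and different paths give different edges, since otherwise some four vertices would contain two equally colored pairs. Thus $g\ge h$. A vertex lies in at most one component of each color, so if $t$ colors are used, then
\[
tm\ge 2g+3h\ge\frac53(g+2h)=\frac53\binom m2. \qedhere
\]
\end{proof}

Now take a $(5,6)$-coloring of $K_n$ with $t$ colors, where $n\ge5$ and hence $t\ge6$. Some vertex is joined in one color, say red, to a set $M$ of $m\ge(n-1)/t$ vertices. Any four vertices of $M$ span at least five colors other than red. Repainting the red edges inside $M$ with one of the other colors therefore gives a $(4,5)$-coloring of $M$ with at most $t-1$ colors. So $t-1\ge\frac56(m-1)$, by Lemma~\ref{fourfive} if $m\ge 4$ and trivially otherwise. This says that $5m\le 6t-1$, whence
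\[
5n\le 5tm+5\le 6t^2-t+5<6t^2,
\]
which is the lower bound in Theorem~\ref{main}. (Without the repainting step, the computation gives only $(\frac56n-\frac{95}{144})^{1/2}-\frac5{12}$.)

For the upper bound we use the same two ingredients as Cameron. One is a coloring of Conlon, Fox, Lee, and Sudakov (CFLS) \cite{CFLS}, which builds on Mubayi's $(4,3)$-coloring \cite{mubayi98}, with signs added as by Cameron and Heath \cite{CH55}. The other is Mubayi's algebraic coloring \cite{mubayi04}. What is new is the verification. We split a clique at the first bit on which its vertices disagree, and we take the field to be large enough that an average of first coordinates from one side never equals a first coordinate from the other. This makes Cameron's modifications of the algebraic coloring unnecessary, and it reduces the analysis to a few statements about $4$-cycles.

Section~\ref{construction} defines the coloring. Sections~\ref{cfls} and~\ref{algebra} prove what we need about its two factors, and Section~\ref{count} counts the colors on five vertices.

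\section{The Construction}\label{construction}

Let $n\ge5$ and $k=\lceil\frac12\log n\rceil$. It is enough to color the complete graph on $V=\{0,1\}^{2k}$, since $|V|\ge n$. We order $V$ lexicographically.

\subsection{The Signed CFLS Coloring}

For binary strings $s,s'$ of the same length, put $\delta(s,s')=0$ if $s=s'$. Otherwise let $h$ be the first position at which they differ, and put $\delta(s,s')=h$ if $s$ has a zero there and $\delta(s,s')=-h$ if not. Thus $\delta(s',s)=-\delta(s,s')$.

Let $\beta=\lceil\sqrt{k\log k}\,\rceil$. Cut each $x\in V$ into $r=\lceil 2k/\beta\rceil$ consecutive blocks $x^{(1)},\dots,x^{(r)}$ of length $\beta$, the last one possibly shorter. For $x<y$, the \emph{leading index} of the edge $xy$ is the least $i$ with $x^{(i)}\ne y^{(i)}$, and we set
\[
\varphi(xy)=\left(x^{(i)},y^{(i)};\ \delta(x^{(1)},y^{(1)}),\dots,\delta(x^{(r)},y^{(r)})\right).
\]
This uses at most $4^\beta(2\beta+1)^r=2^{O(\sqrt{k\log k})}$ colors. The first nonzero value of $\delta$ in the list locates the first difference between $x$ and $y$. So, for $x<y$, the color $\varphi(xy)$ determines
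\begin{enumerate}
\item[(C1)] the first bit at which $x$ and $y$ differ;
\item[(C2)] the leading index $i$ and the pair $\{x^{(i)},y^{(i)}\}$;
\item[(C3)] the number $\delta(x^{(j)},y^{(j)})$ for every $j$.
\end{enumerate}

\subsection{The Algebraic Coloring}

For $x\in V$, let $x_1,x_2\in\{0,\dots,2^k-1\}$ be the integers written in binary by the first and second halves of $x$. By Bertrand's postulate there is a prime $P$ with $2^{k+1}<P<2^{k+2}$. Define
\[
\chi(xy)=x_1y_1-x_2-y_2\in\mathbb F_P.
\]
Since $P>2^k$, two coordinates are equal in $\mathbb F_P$ only if they are equal as integers.

\subsection{The Product}

Give the edge $xy$ the color $(\varphi(xy),\chi(xy))$. As $P<8n^{1/2}$, the number of colors is at most
\[
n^{1/2}\,2^{O(\sqrt{\log n\,\log\log n})}.
\]
From now on ``color'' refers to this product, and $xy\sim zw$ means that the edges $xy$ and $zw$ have the same color. It remains to show that every five vertices span at least six colors.

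\section{Configurations Excluded by the CFLS Coloring}\label{cfls}

\subsection{Splitting a clique}

Let $S\subseteq V$ have at least two elements, and consider the first bit at which they do not all agree. The value of this bit splits $S$ into two nonempty \emph{sides}, one of which entirely precedes the other in the order on $V$. An edge of $S$ is \emph{crossing} if it joins the two sides, and \emph{inner} otherwise. Splitting at the first differing bit is a standard device. Cameron and Heath \cite{CH} use a related bipartition to describe the $p$-cliques with $p-1$ colors in the signed CFLS coloring.

\begin{lemma}\label{split}
No color appears on both a crossing edge and an inner edge of $S$. In particular, no triangle is monochromatic.
\end{lemma}

\begin{proof}
The ends of a crossing edge first differ at the splitting bit, and the ends of an inner edge first differ later. Now apply (C1). A triangle has edges of both kinds with respect to its own split.
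\end{proof}

\subsection{A color that appears on both sides}

If the two sides share a color, then extra colors appear between them. The proof uses the kind of block comparisons made in \cite{cameron,CH55}. We write $ubvc$ for the $4$-cycle with edges $ub,bv,vc,cu$.

\begin{lemma}\label{shared}
Let $u,v$ be two vertices on one side of $S$, and let $b,c$ be two vertices on the other.
\begin{enumerate}
\item[(a)] If $uv\sim bc$, then the cycle $ubvc$ has at least three colors.
\item[(b)] Let $a$ be a third vertex on the side of $b$ and $c$, with $ab\sim ac$. If $uv$ has the color of an edge of the triangle $abc$, then $ua$ or $va$ has a color that does not appear on the cycle $ubvc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the leading index of $uv$, and put $s=u^{(i)}$, $s'=v^{(i)}$, and $d=\delta(s,s')\ne0$. Give each crossing edge $wx$ with $w\in\{u,v\}$ the \emph{label} $\delta(w^{(i)},x^{(i)})$. Since one side precedes the other, (C3) shows that edges with different labels have different colors.

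Suppose that $uv\sim bc$. By (C2), $\{b^{(i)},c^{(i)}\}=\{s,s'\}$, so the set of labels on $ubvc$ is $\{0,d,-d\}$. This proves (a). If also $ab\sim ac$, then (C3) gives
\[
|\delta(s,a^{(i)})|=|\delta(s',a^{(i)})|.
\]
This common value is not $0$, because $s\ne s'$. It is not $|d|$, because three binary strings cannot pairwise differ at one position. So the label of $ua$ does not appear on the cycle.

The remaining case of (b) is $uv\sim ab\sim ac$. By (C2), after exchanging $u$ and $v$ if necessary, we have $a^{(i)}=s$ and $b^{(i)}=c^{(i)}=s'$. Then the labels on the cycle are $d$ and $0$, while $va$ has label $-d$.
\end{proof}

\section{Configurations Excluded by the Algebraic Coloring}\label{algebra}

For vertices $b,c$ with $b_1\ne c_1$, let $\sigma(bc)=(b_2-c_2)/(b_1-c_1)\in\mathbb F_P$ be the slope of the line through them. The next lemma combines computations from \cite{mubayi04} and \cite{cameron}.

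\begin{lemma}\label{slope}
Let $b,c$ be distinct vertices, and let $u,v\notin\{b,c\}$, where possibly $u=v$. If $\chi(ub)+\chi(vb)=\chi(uc)+\chi(vc)$, then $b_1\ne c_1$ and $\sigma(bc)=(u_1+v_1)/2$ in $\mathbb F_P$.
\end{lemma}

\begin{proof}
The hypothesis reads $(u_1+v_1)(b_1-c_1)=2(b_2-c_2)$. Since $P$ is odd, $b_1=c_1$ would force $b_2=c_2$ and so $b=c$. Now divide by $2(b_1-c_1)$.
\end{proof}

Taking $u=v=a$, we see that for distinct vertices $a,b,c$,
\begin{equation}\label{cherry}
ab\sim ac\quad\Longrightarrow\quad b_1\ne c_1\ \text{ and }\ \sigma(bc)=a_1.
\end{equation}

\begin{lemma}[\cite{mubayi04}]\label{monoC4}
No $4$-cycle is monochromatic.
\end{lemma}

\begin{proof}
If $ubvc$ were monochromatic, then \eqref{cherry} would give $u_1=\sigma(bc)=v_1$. But $bu\sim bv$, so \eqref{cherry} also gives $u_1\ne v_1$.
\end{proof}

The following lemma is the key step, and it is where we use $P>2^{k+1}$.

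\begin{lemma}\label{key}
Let $a,b,c\in S$ be distinct vertices with $ab\sim ac$. Let $U$ consist of the vertices other than $b$ and $c$ on the side of $S$ that does not contain $a$.
\begin{enumerate}
\item[(a)] If $u\in U$, then $ub\not\sim uc$.
\item[(b)] If $u,v\in U$ are distinct, then the cycle $ubvc$ has at least three colors.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cherry} we have $b_1\ne c_1$, so $S$ splits at one of the first $k$ bits. Hence the integers $u_1$ with $u\in U$ are all larger than $a_1$ or all smaller than $a_1$. For any $u,v\in U$, equal or not, it follows that
\[
0<|u_1+v_1-2a_1|<2^{k+1}<P.
\]
Thus $(u_1+v_1)/2\ne a_1=\sigma(bc)$ in $\mathbb F_P$, and Lemma~\ref{slope} gives
\begin{equation}\label{sums}
\chi(ub)+\chi(vb)\ne\chi(uc)+\chi(vc).
\end{equation}
The case $u=v$ proves (a).

Suppose that $u\ne v$ and that $ubvc$ has at most two colors. By (a), two colors appear at $u$, and the same two appear at $v$. If $ub\sim vc$ and $uc\sim vb$, we contradict \eqref{sums}. Otherwise $bu\sim bv$ and $cu\sim cv$. Then \eqref{cherry} gives $b_1=\sigma(uv)=c_1$, again a contradiction.
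\end{proof}

\section{Counting the Colors}\label{count}

By Lemma~\ref{split}, the number of colors spanned by a set is the number of inner colors plus the number of crossing colors.

\begin{lemma}\label{four}
Every four vertices span at least four colors.
\end{lemma}

\begin{proof}
Suppose that the sides are a vertex $a$ and a triangle $T$. The triangle has at least two colors, so we are done if there are two or more crossing colors. If there is only one, then $ab\sim ac$ for all distinct $b,c\in T$, and $T$ has three colors by Lemma~\ref{key}(a).

Suppose instead that the sides are $\{u,v\}$ and $\{b,c\}$. If $uv\not\sim bc$, there are two inner colors and, by Lemma~\ref{monoC4}, at least two crossing colors. If $uv\sim bc$, there is one inner color and, by Lemma~\ref{shared}(a), there are at least three crossing colors.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
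Let $S$ be a set of five vertices.

Suppose first that its sides are a vertex $a$ and a set $T$ of four vertices. By Lemma~\ref{four}, we are done if there are two or more crossing colors. If there is only one, then Lemma~\ref{key} applies to every pair $b,c\in T$. By part (a), adjacent edges of $T$ have different colors, so any color repeated in $T$ occupies a perfect matching of $T$. Two such matchings would form a $4$-cycle with two colors, which part (b) forbids. Hence $T$ spans at least five colors, and $S$ spans at least six.

Now suppose that the sides are a pair $\{u,v\}$ and a triangle $T$. The triangle has two or three colors. If it has two, write $T=\{a,b,c\}$ with $ab\sim ac$. There are four cases.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccl}
colors & color of $uv$ & inner & crossing & reason for the\\[-3pt]
on $T$ & appears on $T$ & colors & colors & crossing count\\
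\hline
$3$ & no  & $4$ & $\ge2$ & Lemma~\ref{monoC4}\\
$3$ & yes & $3$ & $\ge3$ & Lemma~\ref{shared}(a)\\
$2$ & no  & $3$ & $\ge3$ & Lemma~\ref{key}(b)\\
$2$ & yes & $2$ & $\ge4$ & Lemmas~\ref{key}(b) and~\ref{shared}(b)
\end{tabular}
\end{center}

\noindent
In the last row, the cycle $ubvc$ supplies three crossing colors and one of $ua,va$ supplies a fourth. In every case $S$ spans at least six colors.
\end{proof}

\end{document}
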